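\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\W{{\mathbb W}}
\def\F{{\mathbb F}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\allowdisplaybreaks
\numberwithin{equation}{section}
\begin{document}

\title[The second Bogolyubov theorem without dissipativity]
{The second Bogolyubov theorem for monotone SPDEs without
dissipativity and the critical regularity of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove the second Bogolyubov theorem and the global
averaging principle for SPDEs with a strongly monotone, possibly
degenerate operator and with Lipschitz drift and diffusion terms of
arbitrary size. The usual dissipativity inequality is replaced by a
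condition on the noise. Firstly, we show that under this condition the
distributions of solutions contract exponentially, uniformly in the
time scale. Then we deduce that there is exactly one solution in
distribution on the real axis, that it is as recurrent as the
coefficients, and that it converges, together with the attractor, to
the stationary solution of the averaged equation. If the operator
dissipates $\|\Lambda w\|^q$ and the noise is at least as strong as
$\Lambda^{-\alpha}$, our condition holds for $\alpha<q/(q-2)$. Finally,
we prove that this exponent is sharp: above it the theorem can fail at
every time scale, although the averaged equation is exponentially
stable. The results apply to degenerate porous media equations and
$p$-Laplace systems with any Sobolev subcritical exponent. For these
equations we also obtain the strong Feller property, a dimension-free
Harnack inequality and uniform exponential ergodicity, which earlier
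coupling methods gave only in space dimension one.
\end{abstract}

\maketitle

\section{Introduction}
A system whose coefficients oscillate much faster than its state moves
is expected to behave like the autonomous system with averaged
coefficients. The theory of Krylov, Bogolyubov and Mitropolsky
\cite{BM} and its later developments make this precise at three levels.
The {\em first Bogolyubov theorem} compares solutions on finite
intervals. The {\em second Bogolyubov theorem} produces a unique
periodic, or more generally recurrent, solution near the stationary
solution of the averaged system. The {\em global averaging principle}
compares the attractors.

For stochastic equations the first level goes back to Khasminskii
\cite{Khas}; see \cite{CF,LRSX} for SPDEs. The second was reached for
semilinear equations in \cite{KMF,CheL}. Cheng and Liu \cite{CL} obtained
all three for
\begin{equation}\label{eq}
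\d X=\big(A(X)+F(t/\eps,X)\big)\d t+G(t/\eps,X)\d W,\qquad 0<\eps\le1,
\end{equation}
and the averaged equation
\begin{equation}\label{aveq}
\d X=\big(A(X)+\bar F(X)\big)\d t+\bar G(X)\d W,
\end{equation}
where $A$ is monotone and $F,G$ are Lipschitz on a Hilbert space $H$.
For recent work on McKean--Vlasov equations and on multiscale systems see
\cite{CCL,ChL,XZ}.

The results of \cite{CL} on the real axis assume the dissipativity
inequality
\begin{equation}\label{diss}
2\lambda-2\lambda_F-L_G^2\ge0.
\end{equation}
Here $\lambda$ is the linear rate of dissipation of $A$, $\lambda_F$ is
the one-sided Lipschitz constant of $F$ and $L_G$ is the Lipschitz
constant of $G$. Under \eqref{diss} two solutions driven by the same
noise never separate in mean square. This excludes bistable reactions
and pattern formation. For the degenerate porous media operator, where
$\lambda=0$, it excludes every linear source term.

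Without \eqref{diss}, uniqueness has to come from the noise. This is well
understood when $A$ is uniformly elliptic: only finitely many modes are
unstable, and it is enough to control them. See \cite{Od,HM,Zi}, and
\cite{LL,LLSW} for Navier--Stokes equations with time-dependent forcing.
For a degenerate operator, such as $\Delta(|u|^{p-2}u)$ or the
$p$-Laplacian with $p>2$, monotonicity gives only
\begin{equation}\label{introS}
\langle A(u)-A(v),u-v\rangle\le-c_0\|\Lambda(u-v)\|^q,
\end{equation}
with $\Lambda=(-\Delta)^{1/2}$ and $q=p>2$. The number of modes that are
not damped by \eqref{introS} tends to infinity as $u-v\to0$.

The closest earlier results for such operators are due to F.-Y.~Wang
\cite{W07,W15} and W.~Liu \cite{Liu}. They prove Harnack inequalities and
the strong Feller property, and \cite{W15} obtains exponential
convergence without dissipativity. These works require the dissipation to
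control the Cameron--Martin norm of $u-v$. For $G=\Lambda^{-\alpha}$ on a
domain in $\R^n$ this means $\alpha\le1$, whereas $G$ is
Hilbert--Schmidt only for $\alpha>n/2$. For the two operators above the
method is therefore confined to $n=1$.

In this paper we determine how much noise is needed. Our condition, (N)
in Section \ref{sec3}, says that a difference $u-v$ which $A$ does not
damp quickly can be reproduced by the noise {\em up to a fixed relative
error}, at a small cost when $u-v$ is small. Under (N), and with no
differentiability of the coefficients, we prove that the transition
operators of \eqref{eq} are exponentially contracting in a Wasserstein
distance $\W$, uniformly in $\eps$ (Theorem \ref{contr}). It follows that
\eqref{eq} has exactly one solution in distribution
$(\mu^\eps_t)_{t\in\R}$, which inherits the recurrence of the
coefficients and satisfies
\[
\lim_{\eps\to0}\ \sup_{t\in\R}\W(\mu_t^\eps,\bar\mu)=0,
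\]
where $\bar\mu$ is the unique stationary distribution of \eqref{aveq}
(Theorem \ref{second}). The uniform attractor attracts all probability
measures at an exponential rate and converges to $\{\bar\mu\}$ (Theorem
\ref{global}).

Suppose that \eqref{introS} holds and that
$GG^*\ge\sigma^2\Lambda^{-2\alpha}$ for some $\sigma>0$. Then (N) holds,
whatever the Lipschitz constants are, provided
\begin{equation}\label{crit}
\alpha<\frac q{q-2}.
\end{equation}
In this range we also prove the strong Feller property and exponential
stability in total variation (Theorem \ref{tv}), and for additive noise
Wang's Harnack inequality (Theorem \ref{harnack}). For porous media
equations and $p$-Laplace systems, \eqref{crit} is compatible with
$\alpha>n/2$ exactly when $(n-2)p<2n$. This covers every $p>2$ in the
plane and $2<p<6$ in dimension three. As far as we know, these
conclusions are new for $n\ge2$ even for autonomous equations.

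Our second main result is that \eqref{crit} is sharp in the class of
monotone equations (Theorem \ref{sharp}). For every $\alpha>q/(q-2)$ there
is a time-periodic equation satisfying \eqref{introS}, with
$G=\sigma\Lambda^{-\alpha}$ of arbitrary amplitude, which has two periodic
solutions in distribution for every $\eps$, while its averaged equation
is globally exponentially stable in mean square.

The proof of contraction uses a coupling. We decorrelate the two noises
in a single direction $h$, chosen so that $Gh$ is almost parallel to the
difference of the solutions, and we measure this difference by a concave
function of its norm. Either the approximation is good and concavity
produces contraction, or the difference is so rough that $A$ damps it.
Reflection couplings and concave distances come from \cite{LR,CLi,Eb} and
were brought to monotone SPDEs in \cite{W15}. Partially correlated noises
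appear in \cite{Mu}, Tikhonov regularization of a control in \cite{HM},
and controls adapted to the distance between solutions in \cite{W07,KS}.
The new point is to reproduce the difference only approximately, with a
regularization that depends on its size.

We now describe the contents. Section 2 fixes the setting and states the
results that we quote. Section 3 constructs the coupling and the
compatible solution. Sections 4 and 5 contain the second Bogolyubov
theorem and the global averaging principle. Section 6 identifies the
critical regularity of the noise, and Section 7 treats three examples.

\section{Preliminaries}

\subsection{Variational setting}
Let $(H,\|\cdot\|)$ and $(U,|\cdot|_U)$ be separable Hilbert spaces, let
$L_2(U,H)$ be the space of Hilbert--Schmidt operators, and let $W$ be a
cylindrical Wiener process on $U$. Let $V_1,V_2$ be reflexive Banach
spaces, continuously embedded in $H$, such that $V=V_1\cap V_2$ is dense
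in $V_1$, $V_2$ and $H$. We write $\langle\cdot,\cdot\rangle$ both for the
inner product of $H$ and for the pairing of $V^*$ with $V$. The following
three conditions are assumed throughout.
\begin{enumerate}
\item[\textbf{(H1)}] $A=A_1+A_2$ with $A_i:V_i\to V_i^*$ hemicontinuous.
There are $p_1,p_2>1$ and $c_1,C_1>0$ such that for $v\in V$
\[
\|A_i(v)\|_{V_i^*}\le C_1\big(1+\|v\|_{V_i}^{p_i-1}\big),\qquad
\langle A(v),v\rangle\le C_1(1+\|v\|^2)-c_1\sum_{i=1,2}\|v\|_{V_i}^{p_i}.
\]
\item[\textbf{(H2)}] There are $\lambda'>0$ and $r>2$ such that for
$u,v\in V$
\[
\langle A(u)-A(v),u-v\rangle\le-\lambda'\|u-v\|^r.
\]
\item[\textbf{(H3)}] $F:\R\times H\to H$ and $G:\R\times H\to L_2(U,H)$ are
Lipschitz in $x$ with constants $L_F,L_G$, and continuous in $t$
uniformly for $x$ in bounded sets. The functions $F(\cdot,0)$ and
$G(\cdot,0)$ are bounded.
\end{enumerate}
We put $L:=L_F+L_G^2$. No restriction is placed on its size. Whenever the
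averaged equation appears we also assume:
\begin{enumerate}
\item[\textbf{(G)}] There are $\bar F,\bar G$ and a bounded decreasing
function $\omega$ with $\omega(\infty)=0$ such that for $t\in\R$, $T>0$,
$x\in H$
\begin{align*}
\frac1T\Big\|\int_t^{t+T}\big(F(s,x)-\bar F(x)\big)\d s\Big\|
&\le\omega(T)(1+\|x\|),\\
\frac1T\int_t^{t+T}\|G(s,x)-\bar G(x)\|_{L_2(U,H)}^2\d s
&\le\omega(T)(1+\|x\|^2).
\end{align*}
\end{enumerate}
Then $\bar F,\bar G$ satisfy (H3) with the same constants. The index
$\eps=0$ will refer to \eqref{aveq}.

For every square integrable initial value $\zeta$ at time $s$, equation
\eqref{eq} has a unique variational solution $X_\eps(t,s,\zeta)$. It is
continuous in $H$ and belongs to $V$ for almost every $t$. Its law does
not depend on the stochastic basis, and It\^o's formula for $\|\cdot\|^2$
applies to solutions and their differences; see \cite{PR,Zh}. The same
holds for systems on $H\times H$ with operator $(A,A)$ and Lipschitz
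remaining coefficients. We write
$P^\eps_{s,t}\varphi(x)=E\varphi(X_\eps(t,s,x))$, and $\nu P^\eps_{s,t}$
for the law at time $t$ of the solution with law $\nu$ at time $s$.

\begin{lemma}\label{basic}
There are constants $M$ and $C_T$, independent of $\eps\in[0,1]$ and
$s\in\R$, such that
\begin{gather}
E\sup_{s\le t\le s+T}\|X_\eps(t,s,x)-X_\eps(t,s,y)\|^2\le C_T\|x-y\|^2,
\label{lip}\\
E\|X_\eps(t,s,x)\|^2\le M+\|x\|^2\mathbf 1_{\{t<s+1\}},\qquad t\ge s.
\label{mom}
\end{gather}
\end{lemma}
\begin{proof}
Estimate \eqref{lip} follows from It\^o's formula, monotonicity and the
inequalities of Burkholder--Davis--Gundy and Gronwall. By (H2),
$\langle A(v),v\rangle\le-\lambda'\|v\|^r+\langle A(0),v\rangle$. Adding
the coercivity inequality and absorbing $\langle A(0),v\rangle$ by Young's
inequality, we get
$2\langle A(v),v\rangle\le C(1+\|v\|^2)-\lambda'\|v\|^r$. Hence
$y(t)=E\|X_\eps(t,s,x)\|^2$ satisfies $y'\le C(1+y)-\lambda'y^{r/2}$.
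Since $r>2$, this gives \eqref{mom}.
\end{proof}

The first Bogolyubov theorem does not need \eqref{diss}. We use it in the
following quantitative form.

\begin{theorem}[{\cite[Theorem 4.5 and the last estimate in its proof]{CL}}]
\label{first}
Assume {\rm(G)} and put $\eta(\eps):=\eps^{1/8}+\omega(\eps^{-1/2})$. For
$T,R>0$ there is $C_{T,R}$ such that for all $s\in\R$ and all initial
values with $E\|\zeta\|^2\le R$
\[
E\sup_{s\le t\le s+T}\|X_\eps(t,s,\zeta)-X_0(t,s,\zeta)\|^2
\le C_{T,R}\,\eta(\eps).
\]
\end{theorem}

\subsection{Distances between distributions}
Let $Pr(H)$ be the set of Borel probability measures on $H$, and let
$[\varphi]$ be the H\"older seminorm of order $1/2$. We put
\begin{equation}\label{dual}
\W(\mu,\nu):=\inf E\|\xi-\zeta\|^{1/2}
=\sup\Big\{\int\varphi\,\d(\mu-\nu):\varphi\text{ bounded},\
[\varphi]\le1\Big\},
\end{equation}
where the infimum runs over all couplings $(\xi,\zeta)$ of $\mu$ and
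$\nu$. The equality is Kantorovich duality. On the measures with a finite
moment of order $1/2$, $\W$ is a complete metric, and on sets with bounded
second moments it induces the weak topology \cite[Chapters 5 and 6]{Vi}.
The norm $\|\mu-\nu\|_{TV}$ is the supremum of $\int\varphi\,\d(\mu-\nu)$
over $\|\varphi\|_\infty\le1$. It is enough to take Lipschitz $\varphi$
in this supremum.

\subsection{Comparability by character of recurrence}
Write $\F_\eps(t,x):=(F,G)(t/\eps,x)$. The {\em hull} $H(\F_\eps)$ is the
closure of the time translates of $\F_\eps$ under uniform convergence on
bounded subsets of $\R\times H$. A continuous function $\psi$ from $\R$ to
a complete metric space is {\em strongly comparable} with $\F_\eps$ if
$\psi(\cdot+t_n)$ converges locally uniformly whenever
$\F_\eps(\cdot+t_n)$ converges. The classes of functions below are defined
in \cite[Section 2.2]{CL}.

\begin{theorem}[Shcherbakov {\cite{Sh}, see \cite[Section 2.3]{CL}}]
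\label{shch}
Let $\psi$ be strongly comparable with $\F_\eps$. Each of the following
properties passes from $\F_\eps$ to $\psi$: stationarity,
$T$-periodicity, quasi-periodicity with given frequencies, almost
periodicity in the sense of Bohr or of Levitan, almost automorphy,
Birkhoff recurrence, almost recurrence and Poisson stability.
\end{theorem}

\section{Compatible solutions}\label{sec3}
For distinct $u,v\in V$, the rate at which $A$ damps their difference is
\[
D(u,v):=-\frac{\langle A(u)-A(v),u-v\rangle}{\|u-v\|^2}\ge0.
\]
For $B\in L_2(U,H)$ and $w\in H$, the cost of reproducing $w$
approximately through $B$ is
\[
\mathcal N(B,w):=\inf\big\{|h|_U:\ \|w-Bh\|\le\|w\|/8\big\}\in[0,\infty].
\]
For $K,\rho>0$ we define, with $\sup\emptyset=0$,
\[
c(K,\rho):=\sup\big\{\mathcal N(G(t,v),u-v):\ t\in\R,\
\|u-v\|=\rho,\ D(u,v)\le K\big\}.
\]
By (H2), $c(K,\rho)=0$ when $\lambda'\rho^{r-2}>K$. Put $K_0:=21(L+1)$.
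Our condition on the noise and its stronger variant read as follows.
\begin{enumerate}
\item[\textbf{(N)}] $\sup_{\rho>0}c(K_0,\rho)<\infty$ and
$\limsup_{\rho\to0}c(K_0,\rho)<(6\sqrt{K_0})^{-1}$.
\item[\textbf{(N$'$)}] Condition (N) holds, and there is $a\in(0,1/2]$ such
that $c(\rho^{-a},\rho)\le\rho^a$ for all small $\rho$.
\end{enumerate}
Neither condition depends on $\eps$. Simple criteria for them are given
in Proposition \ref{criteria}. We need two lemmas. The first makes a
Lipschitz choice of the control $h$.

\begin{lemma}\label{tik}
For $\theta>0$, $B\in L_2(U,H)$ and $w\neq0$ let
\[
h=h(\theta,B,w):=B^*\big(BB^*+\theta^2\|w\|^2\big)^{-1}w .
\]
\begin{enumerate}
\item[(i)] $|h|_U\le1/(2\theta)$, $\|Bh\|\le\|w\|$ and
$\langle Bh,w\rangle\ge0$.
\item[(ii)] If $\mathcal N(B,w)<1/(8\theta)$, then
$\|w-Bh\|^2\le\|w\|^2/32$.
\item[(iii)] If $\theta$ and $\|w\|$ range over compact subsets of
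$(0,\infty)$ and $B$ ranges over all of $L_2(U,H)$, then $h$ and $Bh$ are
Lipschitz functions of $(\theta,B,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\kappa=\theta^2\|w\|^2$ and $R=(BB^*+\kappa)^{-1}$. The spectral
theorem gives
\begin{equation}\label{res}
\|R\|\le\kappa^{-1},\quad \|B^*R\|\le(2\sqrt\kappa)^{-1},\quad
0\le BB^*R\le I,\quad 0\le B^*RB\le I,
\end{equation}
and (i) follows. The vector $h$ minimizes $\|w-Bh\|^2+\kappa|h|_U^2$.
Under the assumption of (ii) the minimum is at most
$\|w\|^2/64+\kappa/(64\theta^2)=\|w\|^2/32$. For (iii), write $h=B^*Rw$
and $Bh=w-\kappa Rw$. The derivative of $R$ in the direction
$(\dot B,\dot\kappa)$ is $-R(\dot BB^*+B\dot B^*+\dot\kappa)R$. By
\eqref{res}, the derivatives of $R$ and $B^*R$ are therefore bounded
independently of $B$.
\end{proof}

\begin{lemma}\label{coupling}
Let $a\in(0,1/2]$ and let $\theta,K,m:(0,\infty)\to(0,\infty)$ be locally
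Lipschitz, Borel and continuous, respectively. Assume that $m\ge1/2$, that
$m=1-a$ outside a compact subset of $(0,\infty)$, and that for all
$\rho>0$
\begin{equation}\label{param}
c(K(\rho),\rho)<\frac1{8\theta(\rho)},\qquad
k(\rho):=\min\Big\{K-2\theta^2,\frac{m\theta^2}5\Big\}(\rho)-L\ge0 .
\end{equation}
Define $f$ by $f(0)=0$ and
$f'(\rho)=\exp\big(-\int_1^\rho m(z)z^{-1}\d z\big)$, so that both
$f(\rho)$ and $\rho f'(\rho)$ lie between two positive multiples of
$\rho^a$.

Fix $\eps\in(0,1]$, $s\in\R$ and $x\neq y$. For every large $n$ there are
processes $X,Y$ on $[s,\infty)$, distributed as $X_\eps(\cdot,s,x)$ and
$X_\eps(\cdot,s,y)$, with the following properties. Let
$\rho_t=\|X_t-Y_t\|$ and let $\tau_n$ be its exit time from $(1/n,n)$.
Then for $t<\tau_n$
\begin{equation}\label{drift}
\d f(\rho_t)\le-\rho_tf'(\rho_t)k(\rho_t)\d t+\d M_t
\end{equation}
with a martingale $M$. For every $t>s$ and every bounded $\varphi$ with
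$[\varphi]<\infty$,
\begin{equation}\label{reduce}
|P^\eps_{s,t}\varphi(x)-P^\eps_{s,t}\varphi(y)|\le
\limsup_{n\to\infty}E\big[|\varphi(X_t)-\varphi(Y_t)|;\ \tau_n>t\big].
\end{equation}
\end{lemma}
\begin{proof}
We omit the argument $t/\eps$ of $F$ and $G$.

{\em Step 1: construction.}
Let $\chi:(0,\infty)\to[0,1]$ be Lipschitz, compactly supported and equal
to $1$ on $[1/n,n]$. For $u,v\in H$ and $\rho=\|u-v\|$ put
\[
\ell(t,u,v):=\chi(\rho)\theta(\rho)\,h\big(\theta(\rho),G(v),u-v\big),
\qquad \tilde\ell:=\frac{\ell}{1+\sqrt{1-|\ell|_U^2}},
\]
with $\ell=0$ if $u=v$. By Lemma \ref{tik}, $|\ell|_U\le1/2$, and $\ell$,
$\tilde\ell$ and $G(v)\ell$ are bounded and Lipschitz in $(u,v)$,
uniformly in $t$. Let $\beta$ be a real Brownian motion independent of
$W$. Consider
\begin{equation}\label{system}
\begin{aligned}
\d X&=(A(X)+F(X))\d t+G(X)\d W,& X_s&=x,\\
\d Y&=(A(Y)+F(Y))\d t+G(Y)\d W',& Y_s&=y,
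\end{aligned}
\end{equation}
where
\[
\d W':=\d W-\ell\,\big(\langle\tilde\ell,\d W\rangle_U-\d\beta\big),
\qquad \ell=\ell(t,X_t,Y_t).
\]
This is a monotone system on $H\times H$ with a Lipschitz diffusion
coefficient, so it has a unique solution. We follow it up to $\tau_n$ and
continue with $\ell=0$ afterwards. The self-adjoint operator
$J=I-\ell\otimes\tilde\ell$ satisfies $J^2+\ell\otimes\ell=I$. By L\'evy's
theorem $W'$ is a cylindrical Wiener process. Hence $X$ and $Y$ have the
required laws.

{\em Step 2: proof of \eqref{drift}.}
Let $t<\tau_n$. Put $w=X-Y$, $e=w/\rho$ and $g=G(Y)h$, so that
$G(Y)\ell=\theta g$. Let $\Pi$ be the orthogonal projection onto
$e^\perp$. The martingale part of $w$ is
\[
\Sigma\,\d(W,\beta)=(G(X)-G(Y))\d W
+\theta g\,\big(\langle\tilde\ell,\d W\rangle_U-\d\beta\big).
\]
We apply It\^o's formula to $\|w\|^2$ and then to $f(\sqrt\cdot)$. Since
$f''=-mf'/\rho$, the drift of $f(\rho)$ is at most $\rho f'(\rho)\Xi$,
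where
\[
\Xi=-D(X,Y)+L_F
+\frac{\|\Pi\Sigma\|_{L_2}^2-m\,|\Sigma^*e|^2}{2\rho^2}.
\]
We have $\|\Pi\Sigma\|_{L_2}^2\le2L_G^2\rho^2+4\theta^2\|\Pi g\|^2$.
Keeping only the $\beta$-component of $\Sigma^*e$, we have
$|\Sigma^*e|^2\ge\theta^2\langle g,e\rangle^2$. Thus
\begin{equation}\label{Xi}
\Xi\le L-D(X,Y)+\frac{\theta^2}{\rho^2}
\Big(2\|\Pi g\|^2-\frac m2\langle g,e\rangle^2\Big).
\end{equation}

If $D(X,Y)>K(\rho)$, then $\|g\|\le\rho$ gives $\Xi\le L-K+2\theta^2$.

If $D(X,Y)\le K(\rho)$, then $\mathcal N(G(Y),w)<1/(8\theta)$ by
\eqref{param}. Lemma \ref{tik}(ii) yields
\[
\|\Pi g\|^2\le\rho^2/32,\qquad
\langle g,e\rangle^2\ge(1-32^{-1/2})^2\rho^2\ge\tfrac23\rho^2 .
\]
Since $m\ge1/2$, \eqref{Xi} gives
$\Xi\le L+\theta^2(\frac1{16}-\frac m3)\le L-m\theta^2/5$.

In both cases $\Xi\le-k(\rho)$. The local martingale is a martingale
because $\Sigma$ and $f'(\rho)$ are bounded before $\tau_n$.

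{\em Step 3: proof of \eqref{reduce}.}
By \eqref{drift}, $f(\rho_{t\wedge\tau_n})$ is a supermartingale. Hence
\[
\P(\tau_n\le t,\ \rho_{\tau_n}=n)\le f(\|x-y\|)/f(n)\to0 .
\]
After $\tau_n$ the two noises coincide, and It\^o's formula shows that
$e^{-2Lt}\rho_t^2$ is a supermartingale from then on. Hence
\[
E\big[\rho_t^2;\ \tau_n\le t,\ \rho_{\tau_n}=1/n\big]
\le e^{2L(t-s)}n^{-2}\to0 .
\]
Therefore $E[|\varphi(X_t)-\varphi(Y_t)|;\tau_n\le t]\to0$.
\end{proof}

\begin{theorem}\label{contr}
Assume {\rm(N)}. There are $C,\gamma>0$ such that for all $\eps\in(0,1]$
and $\mu,\nu\in Pr(H)$
\begin{align}
\W(\mu P^\eps_{s,t},\nu P^\eps_{s,t})&\le Ce^{-\gamma(t-s)}\W(\mu,\nu),
&&t\ge s,\label{c1}\\
\W(\mu P^\eps_{s,t},\nu P^\eps_{s,t})&\le Ce^{-\gamma(t-s)},
&&t\ge s+1.\label{c2}
\end{align}
\end{theorem}
\begin{proof}
Put $\theta_0^2=10(L+1)$, so that $8\theta_0\le6\sqrt{K_0}$. By (N) and
(H2), $c(K_0,\cdot)$ is bounded, and it is smaller than $1/(8\theta_0)$
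near $0$ and near $\infty$. So there is a Lipschitz function
$\theta:(0,\infty)\to(0,\theta_0]$, equal to $\theta_0$ outside a compact
set, with $c(K_0,\rho)<1/(8\theta(\rho))$ for all $\rho$. We apply Lemma
\ref{coupling} with
\[
K\equiv K_0,\qquad m=\frac{\theta_0^2}{2\theta^2},\qquad a=\frac12 .
\]
Then $K-2\theta^2\ge L+1$ and $m\theta^2/5=L+1$, so $k=1$.

Choose $\gamma>0$ with $\rho f'(\rho)\ge\gamma f(\rho)$ for all $\rho$. By
\eqref{drift},
\[
E[f(\rho_t);\tau_n>t]\le e^{-\gamma(t-s)}f(\|x-y\|).
\]
Since $f(\rho)$ is comparable to $\rho^{1/2}$, \eqref{reduce} gives
\begin{equation}\label{holder}
[P^\eps_{s,t}\varphi]\le Ce^{-\gamma(t-s)}[\varphi]
\end{equation}
for bounded $\varphi$. This implies \eqref{c1} by \eqref{dual}. Finally,
$\W(\mu P^\eps_{s,s+1},\nu P^\eps_{s,s+1})\le2M^{1/4}$ by \eqref{mom}, and
\eqref{c2} follows from \eqref{c1} on $[s+1,t]$.
\end{proof}

\begin{theorem}\label{tv}
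Assume {\rm(N$'$)}. There is $C>0$ such that for all $\eps\in(0,1]$,
$x,y\in H$ and $\mu,\nu\in Pr(H)$
\begin{align}
\|\delta_xP^\eps_{s,t}-\delta_yP^\eps_{s,t}\|_{TV}
&\le C(t-s)^{-1}\|x-y\|^a,&&t>s,\label{sf}\\
\|\mu P^\eps_{s,t}-\nu P^\eps_{s,t}\|_{TV}
&\le Ce^{-2a\gamma(t-s)},&&t\ge s.\label{tvexp}
\end{align}
In particular $P^\eps_{s,t}$ is strong Feller for $t>s$.
\end{theorem}
\begin{proof}
Start from the functions $\theta$ and $K$ of the previous proof. Choose
$\rho_1>0$ so small that for $\rho\le\rho_1$
\[
\theta(\rho)=\theta_0,\qquad \rho^{-a}\ge4\theta_0^2,\qquad
c(\rho^{-a},\rho)<\rho^{a/2}/4 .
\]
On $(0,\rho_1]$ redefine $K=\rho^{-a}$ and
$\theta^2=\theta_0^2(\rho_1/\rho)^a$. There $\theta^2\le\rho^{-a}/4$, so
the first inequality in \eqref{param} still holds and
$K-2\theta^2\ge2\theta^2$. Put
$m=\max\{1-a,\theta_0^2/(2\theta^2)\}$. Then $k\ge1$ on
$(\rho_1,\infty)$, and on $(0,\rho_1]$
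\[
k\ge\theta^2/10-L\ge(\rho_1/\rho)^a .
\]
As $\rho f'(\rho)$ is comparable to $\rho^a$, the function $\rho f'k$ has a
positive lower bound. So \eqref{drift} gives
\[
(t-s)\P(\tau_n>t)\le E(\tau_n\wedge t-s)\le C\|x-y\|^a,
\]
and \eqref{sf} follows from \eqref{reduce}. For $t\ge s+2$, \eqref{sf} on
$[t-1,t]$ and Jensen's inequality bound the left side of \eqref{tvexp} by
$C\,\W(\mu P^\eps_{s,t-1},\nu P^\eps_{s,t-1})^{2a}$, and we use
\eqref{c2}. For $t<s+2$ there is nothing to prove.
\end{proof}

\begin{definition}\rm
An {\em entire solution in distribution} of \eqref{eq} is a family
$(\mu_t)_{t\in\R}$ in $Pr(H)$ such that $\mu_sP^\eps_{s,t}=\mu_t$ for all
$s\le t$.
\end{definition}

Such a family and the operators $P^\eps_{s,t}$ determine the law of a
continuous Markov process on $\R$. On each half-line $[s,\infty)$ this
process is distributed as the solution of \eqref{eq} with initial law
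$\mu_s$.

\begin{theorem}\label{compat}
Assume {\rm(N)} and let $\eps\in(0,1]$. For every
$\tilde\F\in H(\F_\eps)$, the equation with coefficients $\tilde\F$
satisfies \eqref{c1} and \eqref{c2} with the same constants. It has
exactly one entire solution in distribution $\mu^{\tilde\F}$, and
$\int\|x\|^2\mu^{\tilde\F}_t(\d x)\le M$ for all $t$. If
$\F^n\to\tilde\F$ in $H(\F_\eps)$, then
$\W(\mu^{\F^n}_t,\mu^{\tilde\F}_t)\to0$ locally uniformly in $t$.

In particular, $\mu^\eps:=\mu^{\F_\eps}$ is strongly comparable with
$\F_\eps$.
\end{theorem}
\begin{proof}
All elements of the hull satisfy (H3) with the same constants. Let
$\F^n=(F^n,G^n)$ converge to $\tilde\F=(\tilde F,\tilde G)$, and let
$X^n,\tilde X$ be the corresponding solutions starting from $x$ at time
$s$. The argument for \eqref{lip} gives
\begin{multline}\label{cont}
E\sup_{s\le t\le s+T}\|X^n_t-\tilde X_t\|^2\\
\le C_TE\int_s^{s+T}\big(\|F^n-\tilde F\|^2
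+\|G^n-\tilde G\|_{L_2(U,H)}^2\big)(t,\tilde X_t)\,\d t .
\end{multline}
The right side tends to $0$ by dominated convergence. Taking for $\F^n$
translates of $\F_\eps$, we see that \eqref{holder} holds for the
transition operators $\tilde P_{s,t}$ of $\tilde\F$. Hence so do
\eqref{c1} and \eqref{c2}.

For $s'<s\le t-1$, \eqref{c2} gives
$\W(\delta_0\tilde P_{s',t},\delta_0\tilde P_{s,t})\le Ce^{-\gamma(t-s)}$.
So $\mu^{\tilde\F}_t:=\lim_{s\to-\infty}\delta_0\tilde P_{s,t}$ exists.
Its second moment is at most $M$ by \eqref{mom}. By \eqref{c1} it is an
entire solution in distribution, and it is continuous in $t$ because
solutions are. Any other entire solution coincides with it, by \eqref{c2}
with $s\to-\infty$.

Finally let $l>0$, $T\ge1$, and start $X^n,\tilde X$ from $0$ at time
$-l-T$. By \eqref{c2},
\[
\sup_{|t|\le l}\W(\mu^{\F^n}_t,\mu^{\tilde\F}_t)\le2Ce^{-\gamma T}
+\Big(E\sup_{|t|\le l}\|X^n_t-\tilde X_t\|^2\Big)^{1/4}.
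\]
We let $n\to\infty$ and then $T\to\infty$. The last assertion follows,
since by uniqueness the entire solution for $\F_\eps(\cdot+t_n)$ is
$\mu^\eps_{\cdot+t_n}$.
\end{proof}

\section{The second Bogolyubov theorem}
The constants in Theorem \ref{contr} do not depend on $\eps$. This allows
us to extend Theorem \ref{first}, in distribution, to infinite intervals.

\begin{lemma}\label{uniform}
Assume {\rm(N)} and {\rm(G)}. Then \eqref{c1} and \eqref{c2} also hold for
$\eps=0$, and \eqref{aveq} has a unique stationary distribution $\bar\mu$.
For every $R>0$ there is $C_R$ such that
\begin{equation}\label{unif}
\sup_{-\infty<s\le t<\infty}\W(\nu P^\eps_{s,t},\nu P^0_{s,t})
\le C_R\,\eta(\eps)^{1/4}
\end{equation}
whenever $\int\|x\|^2\nu(\d x)\le R$.
\end{lemma}
\begin{proof}
By Theorem \ref{first} we may let $\eps\to0$ in \eqref{holder}. This gives
\eqref{c1} and \eqref{c2} for $\eps=0$. As in Theorem \ref{compat},
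equation \eqref{aveq} has exactly one entire solution in distribution, with
second moments at most $M$. Its translates are entire solutions too, so it
is constant.

Fix $T$ such that $Ce^{-\gamma T}\le1/2$ in \eqref{c1}, and put
$e(t)=\W(\nu P^\eps_{s,t},\nu P^0_{s,t})$. By \eqref{mom} the measures
$\nu_t=\nu P^0_{s,t}$ have second moments at most $M+R$. Theorem
\ref{first} gives $e(t)\le C'_R\eta(\eps)^{1/4}$ on $[s,s+T]$, and for all
$t\ge s$
\[
e(t+T)\le\tfrac12e(t)+\W(\nu_tP^\eps_{t,t+T},\nu_tP^0_{t,t+T})
\le\tfrac12e(t)+C'_R\,\eta(\eps)^{1/4}.
\]
Induction yields \eqref{unif} with $C_R=2C_R'$.
\end{proof}

\begin{theorem}\label{second}
Assume {\rm(H1)--(H3)}, {\rm(G)} and {\rm(N)}. There are $C,\gamma>0$ such
that the following statements hold for every $0<\eps\le1$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has exactly one entire solution in
distribution $\mu^\eps$. It has bounded second moments, and
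\[
\sup_{\nu\in Pr(H)}\W(\nu P^\eps_{s,t},\mu^\eps_t)\le Ce^{-\gamma(t-s)},
\qquad t\ge s+1 .
\]
Under {\rm(N$'$)} the same estimate holds in total variation, also for
$\eps=0$ with $\mu_t^0=\bar\mu$.
\item[(ii)] If $\F_\eps$ has one of the properties listed in Theorem
\ref{shch}, for instance if it is periodic or almost periodic, then
$t\mapsto\mu^\eps_t$ has the same property.
\item[(iii)] We have
$\sup_{t\in\R}\W(\mu^\eps_t,\bar\mu)\le C\eta(\eps)^{1/4}$. As $\eps\to0$,
the Markov process determined by $\mu^\eps$ converges in law on $C(\R,H)$
to the stationary solution of \eqref{aveq}.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (i) follows from Theorems \ref{contr}, \ref{tv} and
\ref{compat}. For $\eps=0$ we pass to the limit in \eqref{tvexp} with Dirac
initial laws, using Theorem \ref{first} and the weak lower semicontinuity
of $\|\cdot\|_{TV}$, and then integrate. Statement (ii) follows from
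Theorems \ref{compat} and \ref{shch}.

For (iii), take $\nu=\bar\mu$ in \eqref{unif} and let $s\to-\infty$. By
(i), $\bar\mu P^\eps_{s,t}\to\mu^\eps_t$, which proves the estimate. Next
fix an interval $[s,s+T]$ and an optimal coupling $(\zeta^\eps,\zeta)$ of
$\mu^\eps_s$ and $\bar\mu$, independent of the noise after time $s$. We
use \eqref{lip} conditionally on the initial values, together with Theorem
\ref{first}:
\[
E\sup_{s\le t\le s+T}\|X_\eps(t,s,\zeta^\eps)-X_0(t,s,\zeta)\|^{1/2}
\le C_T^{1/4}\W(\mu^\eps_s,\bar\mu)+\big(C_{T,M}\eta(\eps)\big)^{1/4}.
\]
The right side tends to $0$. Since the interval is arbitrary, the laws
converge on $C(\R,H)$.
\end{proof}

\begin{remark}\rm
Theorem \ref{second} uses neither \eqref{diss} nor the compactness
condition (H6) of \cite{CL}, and the stability is exponential even when
$A$ has no linear dissipation. It does not contain the theorem of
\cite{CL}, which allows the noise to vanish and gives uniqueness in mean
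square. Our uniqueness is in distribution.
\end{remark}

\section{Global averaging principle in weak sense}
For $\tilde\F\in H(\F_\eps)$ let $P^{\tilde\F}_{s,t}$ be the transition
operators of the equation with coefficients $\tilde\F$. We use the notion
of attractor from \cite[Section 5]{CL}.

\begin{definition}\rm
A set $\mathcal A\subset Pr(H)$ is {\em uniformly attracting} if for every
$R>0$ the bounded Lipschitz distance from $\nu P^{\tilde\F}_{0,t}$ to
$\mathcal A$ tends to $0$ as $t\to\infty$, uniformly over
$\tilde\F\in H(\F_\eps)$ and over $\nu$ with second moment at most $R$. The
{\em uniform attractor} is a weakly compact uniformly attracting set that
lies in every weakly closed uniformly attracting set.
\end{definition}

\begin{theorem}\label{global}
Assume {\rm(H1)--(H3)}, {\rm(G)} and {\rm(N)}, and let the hull of $(F,G)$
be compact. For $0<\eps\le1$, the closure $\mathcal A^\eps$ of
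$\{\mu^\eps_t:t\in\R\}$ is the uniform attractor of \eqref{eq}. With
constants independent of $\eps$,
\begin{gather}
\sup_{\tilde\F\in H(\F_\eps)}\ \sup_{\nu\in Pr(H)}\
\inf_{\mu\in\mathcal A^\eps}\W(\nu P^{\tilde\F}_{0,t},\mu)
\le Ce^{-\gamma t},\qquad t\ge1,\label{attr}\\
\sup_{\mu\in\mathcal A^\eps}\W(\mu,\bar\mu)\le C\eta(\eps)^{1/4}.
\label{attrconv}
\end{gather}
Thus $\mathcal A^\eps$ converges to the attractor $\{\bar\mu\}$ of
\eqref{aveq}.
\end{theorem}
\begin{proof}
By Theorem \ref{compat}, the map $\tilde\F\mapsto\mu^{\tilde\F}_0$ is
continuous on the compact set $H(\F_\eps)$, and it sends
$\F_\eps(\cdot+t)$ to $\mu^\eps_t$. Its image is therefore
$\mathcal A^\eps$, which is compact. The hull is translation invariant, so
$\mu^{\tilde\F}_t\in\mathcal A^\eps$ for all $\tilde\F$ and $t$. Now
\eqref{attr} follows from \eqref{c2} with $\mu=\mu^{\tilde\F}_0$. The
bounded Lipschitz distance is at most $2\W$, so $\mathcal A^\eps$ is
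uniformly attracting.

For all $t$ and $T>0$ we have
$\mu^\eps_t=\mu^\eps_{t-T}P^{\tilde\F}_{0,T}$ with
$\tilde\F=\F_\eps(\cdot+t-T)$, and the second moment of $\mu^\eps_{t-T}$
is at most $M$. Letting $T\to\infty$, we see that $\mu^\eps_t$ belongs to
every closed uniformly attracting set. Finally, \eqref{attrconv} follows
from Theorem \ref{second}(iii).
\end{proof}

\section{Critical regularity of the noise}
In this section we consider operators that dissipate a stronger norm.
\begin{enumerate}
\item[\textbf{(S)}] There are $q\ge2$, $c_0>0$ and a positive self-adjoint
operator $\Lambda$ on $H$, with compact inverse and with domain containing
$V$, such that for $u,v\in V$
\[
\langle A(u)-A(v),u-v\rangle\le-c_0\|\Lambda(u-v)\|^q .
\]
\end{enumerate}
The strength of the noise is measured by $\sigma,\alpha>0$ in the
inequality
\begin{equation}\label{lower}
|G(t,v)^*z|_U\ge\sigma\|\Lambda^{-\alpha}z\|,\qquad t\in\R,\quad v,z\in H .
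\end{equation}
We put $\delta:=1-\alpha(q-2)/q$. For $q>2$, the inequality $\delta>0$ is
\eqref{crit}.

\begin{prop}\label{criteria}
Assume {\rm(S)}.
\begin{enumerate}
\item[(i)] If \eqref{lower} holds, then
\begin{equation}\label{power}
c(K,\rho)\le C_*K^{\alpha/q}\rho^{\delta},\qquad
C_*:=8^\alpha\sigma^{-1}c_0^{-\alpha/q}.
\end{equation}
Hence {\rm(N$'$)} holds if $\delta>0$. If $\delta=0$, then {\rm(N)} holds
provided $\sigma>6\cdot8^\alpha K_0^{1/2}(K_0/c_0)^{\alpha/q}$.
\item[(ii)] Let $q=2$, $U=U_1\oplus U_2$ and $G(t,v)=(B,G_2(t,v))$ with a
constant operator $B$. Then {\rm(N)} holds if the range of $B$ is dense,
or if it contains the eigenvectors of $\Lambda$ with eigenvalues at most
$8(K_0/c_0)^{1/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w=u-v$, $\|w\|=\rho$ and $D(u,v)\le K$. By (S),
$\|\Lambda w\|\le(K\rho^2/c_0)^{1/q}$. Put
$N=8(K/c_0)^{1/q}\rho^{2/q-1}$ and $w_N=\mathbf 1_{[0,N]}(\Lambda)w$. Then
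\[
\|w-w_N\|\le\|\Lambda w\|/N\le\rho/8 .
\]

(i) For all $z\in H$,
\[
|\langle w_N,z\rangle|\le\|\Lambda^\alpha w_N\|\,\|\Lambda^{-\alpha}z\|
\le\sigma^{-1}N^\alpha\rho\,|G(t,v)^*z|_U .
\]
By the Riesz theorem, $w_N=G(t,v)h$ for some $h$ with
$|h|_U\le\sigma^{-1}N^\alpha\rho$. This is \eqref{power}. The other
assertions follow from it, since $c(K_0,\rho)$ vanishes for large $\rho$.
In (N$'$) one can take any $a\in(0,1/2]$ with $a(1+\alpha/q)<\delta$.

(ii) Take $K=K_0$. Now $N$ does not depend on $\rho$, and $w/\rho$ lies in
a fixed compact subset of the unit sphere. If $B$ has dense range, we cover
this set by finitely many balls of radius $1/8$ with centres in the range.
In the other case we use a right inverse of $B$ on the finite-dimensional
range of $\mathbf 1_{[0,N]}(\Lambda)$. In both cases
$c(K_0,\rho)\le C\rho$.
\end{proof}

For additive noise the same control can be used as a drift. We combine it
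with the coupling by change of measure of \cite{W07}.

\begin{theorem}\label{harnack}
Assume {\rm(S)} and \eqref{lower} with $\delta>0$, and let $G$ be
independent of the state. There is $C>0$ such that for all
$\eps\in(0,1]$, $l>1$, $0<t-s\le1$, $x,y\in H$ and bounded Borel
$\varphi\ge0$
\[
\big(P^\eps_{s,t}\varphi(y)\big)^l\le P^\eps_{s,t}(\varphi^l)(x)\,
\exp\Big(\frac{Cl}{l-1}\cdot
\frac{\|x-y\|^{2\delta}}{(t-s)^{1+2\alpha/q}}\Big).
\]
\end{theorem}
\begin{proof}
Put $T=t-s$, $\rho_0=\|x-y\|>0$, $b=\alpha/q$, $a=\delta/(1+b)$ and
\[
K(\rho)=L_F+\frac1{aT}\Big(\frac{\rho_0}\rho\Big)^a,\qquad
\theta(\rho)=\frac1{16C_*K(\rho)^b\rho^\delta}.
\]
By \eqref{power}, $c(K(\rho),\rho)<1/(8\theta(\rho))$. Solve
\eqref{system} with $\d W'=\d W+v\,\d t$, where
\[
v=2K(\rho)\,h\big(\theta(\rho),G,X-Y\big)
\]
before the exit time $\tau_n$ of $\rho=\|X-Y\|$ from $(1/n,n)$, and $v=0$
afterwards. This is possible by the cut-off used in Lemma \ref{coupling}.

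The difference $X-Y$ has no martingale part. With $g=Gh$ and
$e=(X-Y)/\rho$ we have, before $\tau_n$,
\[
\dot\rho\le\big(L_F-D(X,Y)\big)\rho-2K\langle g,e\rangle\le(L_F-K)\rho .
\]
Indeed, by Lemma \ref{tik}, $\langle g,e\rangle\ge0$ always, and
$\langle g,e\rangle\ge\rho/2$ when $D(X,Y)\le K$. So $\rho^a$ decreases at
a rate of at least $\rho_0^a/T$. Consequently $\tau_n\le t$ and
$\|X_t-Y_t\|\le e^{L_F}/n$. Since $\rho\le\rho_0$ and $T\le1$,
\[
|v|_U\le K/\theta=16C_*K^{1+b}\rho^\delta\le CT^{-1-b}\rho_0^\delta ,
\]
and thus $\int_s^t|v|_U^2\le\Gamma:=C^2T^{-1-2b}\rho_0^{2\delta}$.

Let
$Z=\exp\big(-\int_s^t\langle v,\d W\rangle_U-\frac12\int_s^t|v|_U^2\big)$.
By Girsanov's theorem and H\"older's inequality,
\[
\big(P^\eps_{s,t}\varphi(y)\big)^l=\big(EZ\varphi(Y_t)\big)^l
\le\big(EZ^{\frac l{l-1}}\big)^{l-1}E\varphi^l(Y_t)
\le e^{\frac{l\Gamma}{2(l-1)}}E\varphi^l(Y_t).
\]
For Lipschitz $\varphi$ we let $n\to\infty$. The general case follows by
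approximation in $L^l(\delta_xP^\eps_{s,t}+\delta_yP^\eps_{s,t})$.
\end{proof}

We now show that the exponent in \eqref{crit} cannot be increased. The
example is a chain in which each mode is driven by the next smaller one,
so that information is stored at scales where the noise is too weak to
erase it.

\begin{theorem}\label{sharp}
Let $q>2$ and $\alpha>q/(q-2)$. There are $H,V,\Lambda,A$ and a
$2\pi$-periodic $F$ such that, with $G=\sigma\Lambda^{-\alpha}$ and any
$\sigma>0$, conditions {\rm(H1)--(H3)}, {\rm(G)} and {\rm(S)} hold, and:
\begin{enumerate}
\item[(i)] for every $\eps\in(0,1]$, equation \eqref{eq} has two distinct
$2\pi\eps$-periodic entire solutions in distribution;
\item[(ii)] there are $C,\gamma>0$ such that the averaged equation
satisfies
\[
\sup_{u,u'\in H}E\|X_0(t,0,u)-X_0(t,0,u')\|^2\le Ce^{-\gamma t},
\qquad t\ge2 .
\]
In particular it has a unique stationary distribution.
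\end{enumerate}
\end{theorem}
\begin{proof}
Choose $b$ with $1/\alpha<b<(q-2)/q$. Put $d=2^{1-\alpha b}<1$ and choose
$k\in(1,1/d)$. Let $H=U$ and $V=V_1=V_2$ be the spaces of sequences
$u=(x_j,z_j)_{j\ge1}$ with norms
\[
\|u\|^2=\sum_j4^{-j}(x_j^2+z_j^2),\qquad
\|u\|_V^q=\sum_j4^{-j}(|x_j|^q+|z_j|^q).
\]
With $\psi(x)=|x|^{q-2}x$ and $\Psi(x,z)=\min\{kx^+,|z|\}$, define
\begin{gather*}
A(u)_j=-\big(\psi(x_j),\psi(z_j)\big),\qquad
(\Lambda u)_j=2^{bj}(x_j,z_j),\\
F(t,u)_j=\big(-x_j+\Psi(x_{j+1},z_j),\ -z_j+\cos t\big).
\end{gather*}
Condition (H1) is clear, and
$\langle A(u)-A(v),u-v\rangle\le-2^{2-q}\|u-v\|_V^q$. Since $bq/(q-2)<1$,
H\"older's inequality gives $\|u\|\le\|\Lambda u\|\le C\|u\|_V$. So (H2)
and (S) hold. The shift is bounded on $H$ and $\Lambda^{-\alpha}$ is
Hilbert--Schmidt, which gives (H3). Condition (G) holds, and $\bar F$ is
obtained by deleting $\cos t$. In coordinates, \eqref{eq} reads
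\begin{equation}\label{chain}
\begin{aligned}
\d x_j&=\big(-\psi(x_j)-x_j+\Psi(x_{j+1},z_j)\big)\d t+\sigma_j\d\beta_j,\\
\d z_j&=\big(-\psi(z_j)-z_j+\cos(t/\eps)\big)\d t+\sigma_j\d\beta_j',
\end{aligned}
\end{equation}
with independent Brownian motions and $\sigma_j=\sigma d^j$. Below
$\|\cdot\|_2$ is the norm of $L^2(\Omega)$.

(i) The equation $\dot\zeta=-\psi(\zeta)-\zeta+\cos(t/\eps)$ has a
$2\pi\eps$-periodic solution with $|\zeta|\le1$. Its zero set has measure
zero, because at almost every zero we have $\dot\zeta=0$ and hence
$\cos(t/\eps)=0$. Consider
\begin{equation}\label{xi}
\dot\xi=-\psi(\xi)-\xi+\Psi(\xi,\zeta).
\end{equation}
One periodic solution is $\xi\equiv0$. If $\xi(0)>0$, then $\xi$ stays
positive and
\[
\log\frac{\xi(2\pi\eps)}{\xi(0)}=\int_0^{2\pi\eps}
\Big(-\xi^{q-2}-1+\min\{k,|\zeta|/\xi\}\Big)\d t .
\]
As $\xi(0)\to0$ this tends to $2\pi\eps(k-1)>0$ by dominated convergence.
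On the other hand $\xi(0)=1$ implies $\xi(2\pi\eps)\le1$. So \eqref{xi}
also has a positive $2\pi\eps$-periodic solution.

Let $\xi$ be either of these two solutions. Start \eqref{chain} at time
$0$ from $(x_j,z_j)=(\xi(0),\zeta(0))$ for all $j$. It\^o's formula and the
monotonicity of $\psi$ give $\|z_j-\zeta\|_2\le\sigma_j$ for all $t\ge0$.
For $a_j=\|x_j-\xi\|_2$ they give
\[
\frac{\d}{\d t}a_j^2\le-2a_j^2+2a_j(ka_{j+1}+\sigma_j)+\sigma_j^2 .
\]
Hence $y=(a_j^2+\sigma_j^2)^{1/2}$ satisfies
$\dot y\le-y+ka_{j+1}+3\sigma_j$, and
\[
a_j(t)\le3\sigma_j+k\int_0^te^{-(t-\tau)}a_{j+1}(\tau)\,\d\tau .
\]
We iterate this inequality $n$ times. By \eqref{mom} we have
$a_j\le C2^j$, so the remainder is at most $C2^{j+n}(kt)^n/n!$ and tends
to $0$. We obtain
\begin{equation}\label{near}
\sup_{t\ge0}\|x_j(t)-\xi(t)\|_2\le3\sum_{n\ge0}k^n\sigma_{j+n}
=\frac{3\sigma_j}{1-kd}.
\end{equation}
In particular $\sup_tE\|\Lambda X_\eps(t)\|^2<\infty$, so the laws of this
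solution are tight. We apply the Krylov--Bogolyubov argument to the Feller
operator $P^\eps_{0,2\pi\eps}$. It yields an invariant measure $\nu_\xi$,
and by \eqref{near}
\[
\int|x_j-\xi(0)|^2\,\d\nu_\xi\to0\qquad\text{as }j\to\infty .
\]
The two choices of $\xi$ thus give different invariant measures. Each
extends to a periodic entire solution in distribution.

(ii) Delete $\cos(t/\eps)$ from \eqref{chain}. Since $0\le\Psi\le|z|$,
\[
\frac{\d}{\d t}Ez_j^2\le-2(Ez_j^2)^{q/2}+\sigma^2,\qquad
\frac{\d}{\d t}Ex_j^2\le-2(Ex_j^2)^{q/2}+Ez_j^2+\sigma^2 .
\]
So at time $2$ all coordinates are bounded in $L^2(\Omega)$, uniformly in
$j$ and in the initial value. Take this time as the new origin, and let
$(x_j,z_j)$, $(x_j',z_j')$ be two solutions with the same noise. Then
\[
\|z_j\|_2+\|z_j'\|_2\le C(e^{-t}+\sigma_j),\qquad
\|z_j-z_j'\|_2\le Ce^{-t},
\]
and $e_j=\|x_j-x_j'\|_2$ satisfies
\[
e_j(t)\le Ce^{-t}+\int_0^te^{-(t-\tau)}
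\big\|\Psi(x_{j+1},z_j)-\Psi(x'_{j+1},z'_j)\big\|_2\,\d\tau .
\]
Using first $0\le\Psi\le|z|$ and then the Lipschitz bound on $\Psi$, we get
\[
e_j(t)\le C(e^{-t/2}+\sigma_j),\qquad
e_j(t)\le Ce^{-t/2}+k\int_0^te^{-(t-\tau)}e_{j+1}(\tau)\,\d\tau .
\]
Apply the second inequality $n$ times and then the first. As
$\int_0^te^{-(t-\tau)}e^{-\tau/2}\d\tau\le2e^{-t/2}$, this gives
\[
\sup_je_j(t)\le C(2k)^ne^{-t/2}+C(kd)^n .
\]
Take for $n$ the integer part of $t/(4\log(2k))$. Both terms then decay
exponentially, which proves the estimate in (ii). Existence and uniqueness
of the stationary distribution follow from it as in Theorem \ref{compat}
and Lemma \ref{uniform}.
\end{proof}

\section{Applications}
Let $\mathcal O\subset\R^n$ be a bounded smooth domain, let $p>2$, and let
$\Lambda=(-\Delta)^{1/2}$ with Dirichlet boundary conditions. By Weyl's
law, $\Lambda^{-\alpha}$ is Hilbert--Schmidt on $L^2$ and on $H^{-1}$ if
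and only if $\alpha>n/2$. We shall use the elementary inequality
\begin{equation}\label{elem}
\big(|x|^{p-2}x-|y|^{p-2}y\big)\cdot(x-y)\ge2^{2-p}|x-y|^p,
\end{equation}
valid in any Euclidean space. In the examples with a vector unknown
$u\in\R^k$, the reaction term is a finite sum
$f(t,u)=\sum_i\phi_i(t)f_i(u)$, where the $f_i:\R^k\to\R^k$ are Lipschitz
and the $\phi_i$ are almost periodic. Almost periodic functions have
uniform means, so (H3) and (G) hold in all cases below.

\subsection{Stochastic reaction diffusion systems}
On $H=L^2(\mathcal O;\R^k)$ consider
\begin{equation}\label{rd}
\d u=\big(\Delta u-a|u|^{p-2}u+f(t/\eps,u)\big)\d t
+B\,\d W_1+\kappa u\,\d W_2,
\end{equation}
where $a>0$, $\kappa\in\R$, $B$ is Hilbert--Schmidt, $W_1$ is cylindrical
and $W_2$ is an independent real Brownian motion.

\begin{theorem}
If $B$ has dense range, then the conclusions of Theorems \ref{second} and
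\ref{global} hold for \eqref{rd}, for all $n$, $p$, $f$ and $\kappa$. The
same is true if the range of $B$ contains the first $N$ Dirichlet modes,
where $N$ depends only on $\mathcal O$, $f$ and $\kappa$.
\end{theorem}
\begin{proof}
Take $V_1=H_0^1$ and $V_2=L^p$. Condition (H1) is standard, and
\eqref{elem} gives (H2) with $r=p$. The Laplacian gives (S) with $q=2$.
Apply Proposition \ref{criteria}(ii).
\end{proof}

\subsection{Stochastic generalized porous media equations}
On $H=H^{-1}(\mathcal O)$ consider
\begin{equation}\label{pme}
\d u=\big(\Delta(|u|^{p-2}u+au)+\phi(t/\eps)u\big)\d t+B\,\d W,
\end{equation}
where $a\ge0$, $B\in L_2(U,H)$ and $\phi$ is almost periodic. In
\cite[Section 6.2]{CL} the function $\phi$ is required to be negative. Here
its sign and size are arbitrary.

\begin{theorem}\label{pmeth}
The conclusions of Theorems \ref{second} and \ref{global} hold for
\eqref{pme} in each of the following cases.
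\begin{enumerate}
\item[(1)] $a>0$ and $B$ has dense range.
\item[(2)] $a\ge0$, $(n-2)p<2n$, and $BB^*\ge\sigma^2\Lambda^{-2\alpha}$
for some $\sigma>0$ and
\begin{equation}\label{range}
\frac n2<\alpha<\frac p{p-2}.
\end{equation}
\end{enumerate}
In case {\rm(2)} the transition operators are strong Feller and satisfy
the Harnack inequality of Theorem \ref{harnack} with $q=p$. All laws then
converge to the almost periodic solution exponentially fast in total
variation, uniformly in the initial law and in $\eps$.
\end{theorem}
\begin{proof}
Take $V=V_1=V_2=L^p(\mathcal O)$. For (H1) see \cite{PR}. We have
$\|\Lambda w\|=\|w\|_{L^2}$, and \eqref{elem} gives
\[
\langle A(u)-A(v),u-v\rangle\le-2^{2-p}\|u-v\|_{L^p}^p-a\|u-v\|_{L^2}^2 .
\]
Since $\mathcal O$ is bounded, (H2) holds with $r=p$ and (S) holds with
$q=p$. If $a>0$, then (S) also holds with $q=2$. Apply Proposition
\ref{criteria} and Theorems \ref{tv} and \ref{harnack}.
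\end{proof}

\subsection{Stochastic $p$-Laplace systems}
On $H=L^2(\mathcal O;\R^k)$, with noise as in \eqref{rd}, consider
\begin{equation}\label{pl}
\d u=\big({\rm div}(|\nabla u|^{p-2}\nabla u)+f(t/\eps,u)\big)\d t
+B\,\d W_1+\kappa u\,\d W_2 .
\end{equation}
This system is degenerate and in general has no comparison principle.

\begin{theorem}\label{plth}
Let $(n-2)p<2n$ and $BB^*\ge\sigma^2\Lambda^{-2\alpha}$, where $\sigma>0$
and $\alpha$ satisfies \eqref{range}. Then the conclusions of Theorems
\ref{tv}, \ref{second} and \ref{global} hold for \eqref{pl}, for all $f$
and $\kappa$. If $\kappa=0$, the Harnack inequality of Theorem
\ref{harnack} holds with $q=p$.
\end{theorem}
\begin{proof}
Take $V=V_1=V_2=W_0^{1,p}(\mathcal O;\R^k)$. Condition (H1) is standard.
By \eqref{elem} and H\"older's inequality,
\[
\langle A(u)-A(v),u-v\rangle\le-2^{2-p}\|\nabla(u-v)\|_{L^p}^p
\le-c_0\|\Lambda(u-v)\|^p .
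\]
This gives (H2), and (S) with $q=p$. The additive part of the noise gives
\eqref{lower}. Apply Proposition \ref{criteria}(i).
\end{proof}

\begin{remark}\rm
Theorem \ref{sharp} shows that \eqref{crit} is optimal among all operators
satisfying (S). It does not show this for the porous media or $p$-Laplace
operator, whose local structure may allow smoother noise. Our results do
not cover the degenerate equations when $(n-2)p\ge2n$, nor the endpoint
$\alpha=q/(q-2)$ with small amplitude.
\end{remark}

\end{document}
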